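# A short proof of the Sun–Wang–Wu theorem on self-mapping degrees of torus bundles and semi-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Wang and Wu determined the degrees of all self-maps of orientable torus bundles and torus semi-bundles. We give a short proof of their full result, working directly with the fundamental group. The main tool is the subgroup generated by all squares. It is always a torus bundle group, and every endomorphism preserves it. The proof uses no incompressible surfaces, Seifert fibrations or classification theorems for 3-manifolds.

## 1. Introduction

For a closed oriented manifold $M$, let $D(M)$ be the set of degrees of maps $M\to M$. Throughout,
$$\phi=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in SL_2(\mathbb Z).$$
Let $M_\phi$ be the torus bundle over the circle with monodromy $\phi$.

Let $N$ be the orientable twisted $I$-bundle over the Klein bottle. Then $\pi_1N=\langle u,y\mid uyu^{-1}=y^{-1}\rangle$, and $\pi_1\partial N$ has the basis $(u^2,y)$, called $(l_0,l_\infty)$ in [SWW]. The *torus semi-bundle* $N_\phi$ consists of two copies of $N$ whose boundaries are glued by $\phi$ in these bases. Assuming $\det\phi=1$ loses nothing, since replacing $y$ by $y^{-1}$ in one copy changes the sign of the determinant. It does not change which entries are zero.

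**Theorem A** ([SWW, Theorem 1.6]). *Put $s=a+d$.*

1. *If $\phi=\pm I$, then $D(M_\phi)=\mathbb Z$.*
2. *If $|s|=2$ and $\phi\ne\pm I$, then $D(M_\phi)=\{m^2: m\in\mathbb Z\}$.*
3. *If $s=-1,0,1$, so that $\phi$ has order $n=3,4,6$ respectively, then*
$$D(M_\phi)=\{\,j\,(p^2-|s|pr+r^2): j,p,r\in\mathbb Z,\ j\equiv1 \bmod n\,\}.$$
4. *If $|s|>2$, then $D(M_\phi)$ is the set of values of*
$$Q(p,r)=p^2+\frac{d-a}{c}\,pr-\frac bc\,r^2$$
*at the integer pairs $(p,r)$ for which either $c$ divides both $br$ and $(d-a)r$, or $c$ divides $(d-a)p-br$.*

**Theorem B** ([SWW, Theorem 1.7]).

1. *If $b=c=0$, then $D(N_\phi)=\mathbb Z$. If $b=0\neq c$, then $D(N_\phi)=\{m^2:m\in\mathbb Z\}$.*
2. *If $b\ne0$, then*
$$D(N_\phi)=\{0\}\cup\{\,pq:\ p,q\text{ odd integers with } p=q\text{ or }ap=dq\,\}.$$

Theorem B is stated in [SWW] as a five-row table, which omits the degree $0$ of the constant map in three rows. To recover that table, suppose $ad\neq0$ and put $\delta=ad/\gcd(a,d)^2$. The integer solutions of $ap=dq$ are $(p,q)=m(d,a)/\gcd(a,d)$ with $m\in\mathbb Z$. They satisfy $pq=m^2\delta$, so $p,q$ are both odd exactly when $m,\delta$ are both odd. Thus Theorem B gives:

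| Gluing matrix in [SWW] | Nonzero degrees |
|---|---|
| $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ | all nonzero integers |
| $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ | all odd integers |
| $\left(\begin{smallmatrix}1&0\\ n&1\end{smallmatrix}\right)$, $n\ne0$ | all nonzero squares |
| $\left(\begin{smallmatrix}0&1\\1&n\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$, $n\neq0$ | all odd squares |
| $abcd\ne0$, $ad-bc=1$ | all odd squares and, if $\delta$ is odd, their products with $\delta$ |

### Previous work

The proof in [SWW] is the only proof of the complete statement that I know of. The sequel [SWWZ] quotes it.

That proof makes the preimage of a torus incompressible and then identifies the resulting surface. For this it uses the classification of essential surfaces in these manifolds and the diffeomorphism classification of bundles and semi-bundles, the latter reproved by cutting and pasting. It also uses a lifting theorem for double covers, Wang's theorem [W] that the self-maps of nonzero degree are homotopic to coverings, and Seifert Euler numbers. It ends by solving matrix equations that depend on the number of components of the preimage.

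Related algebraic methods exist for parts of this family.

- For Sol manifolds, invariance properties of the fibre group and of the torus bundle subgroup appear in Gonçalves–Wong [GW]. Gonçalves–Martins [GM] use them to compute automorphism groups.
- For flat and Nil manifolds, Dugardein [D] determines the possible self-maps using Lee's theorem [L] that they are homotopic to affine maps.
- Müllner [M] treats certain higher-dimensional mapping tori by the equation $A\phi=\phi^kA$; see also [CMVV, §3]. For torus bundles this equation is in [SWW, Theorem 3.1].

### What is new

The contribution is the proof, together with the single formula in Theorem B(2). All the 3-manifold theory listed above is replaced by two short lemmas about the subgroup generated by squares.

The main saving is for flat and Nil semi-bundles, where a self-map need not preserve the given torus. We never identify the preimage of that torus. Lemma 2 shows that every Nil degree is a square, and oddness follows by examining square roots in the group. For Sol semi-bundles, the answer comes from applying the endomorphism to one defining relation.

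Using powers to obtain an invariant subgroup is a standard device; see for example [LL]. The matrix computations (2) and (4) below, and the observation that $u^2$ must go to an odd power, have counterparts in [SWW]. They are proved here. No result of the papers mentioned above is assumed.

## 2. The groups

Let $M$ be $M_\phi$ or $N_\phi$. Put $G=\pi_1M$, and let $L\cong\mathbb Z^2$ be the group of the fibre or of the gluing torus. We identify elements of $L$ with column vectors when applying matrices.

**Bundles.** Here $G=L\rtimes\langle t\rangle$, and $t$ acts on $L$ by $\theta:=\phi$.

**Semi-bundles.** By van Kampen's theorem, $G$ has generators $u_1,y_1,u_2,y_2$ and, writing $e_i=u_i^2$, relations
$$u_iy_iu_i^{-1}=y_i^{-1}\quad(i=1,2),\qquad e_2=e_1^ay_1^c,\qquad y_2=e_1^by_1^d. \tag{1}$$
Both $(e_1,y_1)$ and $(e_2,y_2)$ are bases of $L$, and they have the same orientation. Inverting $\phi$ gives
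$$e_1=e_2^dy_2^{-c},\qquad y_1=e_2^{-b}y_2^a. \tag{1$'$}$$

The subgroup $L$ is normal, and $G/L=\mathbb Z/2*\mathbb Z/2$ is infinite dihedral. Put $t=u_1u_2$. Then $L\rtimes\langle t\rangle$ has index two in $G$. Each $u_i$ acts on $L$ by $\tau=\operatorname{diag}(1,-1)$ in the basis $(e_i,y_i)$. Hence, in the basis $(e_1,y_1)$, the element $t$ acts by
$$\theta:=\tau\phi\tau\phi^{-1}=\begin{pmatrix}ad+bc&-2ab\\-2cd&ad+bc\end{pmatrix}. \tag{2}$$

### Standard facts about degree

A semi-bundle is doubly covered by a torus bundle, made of two copies of the double cover $T^2\times I$ of $N$. So in both cases $M$ has universal cover $\mathbb R^3$. Therefore $G$ is torsion-free, and every endomorphism $f$ of $G$ is induced by a self-map of $M$. The degree of that map is the integer $\deg f$ by which $f$ acts on $H_3(G)\cong\mathbb Z$. Thus
$$D(M)=\{\deg f: f\in\operatorname{End}G\}.$$
Composing $f$ with an inner automorphism does not change its degree. We use three more standard facts.

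**(F1)** *If $f$ maps a finite-index subgroup into itself, the restriction has the same degree as $f$.*

Indeed, the self-map lifts to the corresponding finite cover, and degrees multiply under composition.

**(F2)** *Let $1\to\mathbb Z^r\to E\to\mathbb Z^{3-r}\to1$ be exact, with $E$ acting on $\mathbb Z^r$ with determinant $1$. An endomorphism of $E$ that induces $A$ on $\mathbb Z^r$ and $B$ on $\mathbb Z^{3-r}$ has degree $\det A\cdot\det B$.*

This is the rule "fibre degree times base degree". It follows from the natural isomorphism $H_3(E)\cong\Lambda^{3-r}\mathbb Z^{3-r}\otimes\Lambda^r\mathbb Z^r$ given by the Hochschild–Serre spectral sequence [B, VII.6].

**(F3)** *If $\deg f\neq0$, then $f$ is injective.*

The subgroup $f(G)$ has finite index, since otherwise the map would factor through a noncompact cover, whose $H_3$ vanishes. The group $G$ is polycyclic. Hirsch length is additive in extensions and unchanged on passing to a finite-index subgroup [S, Chapter 1]. So $\ker f$ has Hirsch length zero. It is therefore finite, and hence trivial.

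Applying (F1) and (F2) to $L\rtimes\langle t\rangle$ gives
$$\deg f=k\det(f|_L)\qquad\text{whenever } f(L)\subseteq L\text{ and }f(t)\in Lt^k. \tag{3}$$

## 3. The subgroup generated by squares

This section treats bundles and semi-bundles together. Let
$$\Gamma=\langle g^2:g\in G\rangle,\qquad L_0=L\cap\Gamma .$$

**Lemma 1.** *The subgroup $L_0$ has finite index in $L$, and $\Gamma=L_0\rtimes\langle t^2\rangle$. Every endomorphism $f$ of $G$ satisfies $f(\Gamma)\subseteq\Gamma$ and $\deg f=\deg(f|_\Gamma)$.*

*Proof.* The group $L_0$ contains the squares of all elements of $L$, so it has finite index in $L$. In the cyclic or dihedral group $G/L$, the squares generate $\langle t^2\rangle$. Since $t^2\in\Gamma$, we get $\Gamma=L_0\rtimes\langle t^2\rangle$, which has finite index in $G$. Endomorphisms send squares to squares, so (F1) applies. ∎

**Lemma 2.** *Suppose $|\operatorname{tr}\theta|=2$ and $\theta\ne\pm I$. Let $Z$ be the subgroup of $L_0$ fixed by $\theta^2$. Then $Z$ is infinite cyclic and central in $\Gamma$. Every endomorphism $f$ of $G$ acts on $Z$ as an $m$-th power map for some $m\in\mathbb Z$, and $\deg f=m^2$.*

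*Proof.* The matrix $\theta^2$ is unipotent and is not $I$. So $L_0$ has a basis $z,x$ with $Z=\langle z\rangle$ and $[t^2,x]=z^n$ for some $n\ne0$. Thus $Z$ is central in $\Gamma$, and $\Gamma/Z\cong\mathbb Z^2$ has basis $t^2,x$.

The element $f(z)^n$ is a commutator in $\Gamma$, so it lies in $Z$. As $\Gamma/Z$ is torsion-free, $f(z)=z^m$ for some $m$. Let $B$ be the map induced by $f$ on $\Gamma/Z$. Commutators in $\Gamma$ are central, so they define an alternating bilinear map $\Gamma/Z\times\Gamma/Z\to Z$. Hence
$$z^{mn}=[f(t^2),f(x)]=[t^2,x]^{\det B}=z^{n\det B}.$$
So $\det B=m$. By Lemma 1 and (F2), $\deg f=m\det B=m^2$. ∎

## 4. Proof of Theorem A

Let $A$ be an integer matrix and $k$ an integer with $A\phi=\phi^kA$. Then $f|_L=A$ and $f(t)=t^k$ define an endomorphism of $G$. By (3) it has degree $k\det A$.

If $\phi=\pm I$, take $k=1$ and $A$ arbitrary. This proves part 1. For part 2, every degree is a square by Lemma 2, and $k=1$, $A=mI$ realizes $m^2$.

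Now let $|s|\ne2$. Then $c\ne0$, and $\phi$ has distinct eigenvalues $\lambda,\lambda^{-1}$, neither equal to $1$. So $[G,G]=(\phi-I)L$ has finite index in $L$. Since $G/L$ is torsion-free, every endomorphism $f$ maps $L$ into $L$. Writing $A=f|_L$ and $f(t)\in Lt^k$, we get $A\phi=\phi^kA$ and $\deg f=k\det A$.

If $\deg f\ne0$, then $\phi^k$ is similar to $\phi$. Hence $\lambda^k=\lambda^\epsilon$ for some $\epsilon=\pm1$, and so $\phi^k=\phi^\epsilon$. Putting $j=\epsilon k$, we conclude that
$$D(M_\phi)=\{\,j\epsilon\det A:\ \phi^j=\phi,\ \ \epsilon=\pm1,\ \ A\in M_2(\mathbb Z),\ \ A\phi=\phi^\epsilon A\,\}.$$

It remains to solve $A\phi=\phi^\epsilon A$. Let $v=(p,r)^T$ and $v'$ be the columns of $A$. The first column of the equation says $av+cv'=\phi^\epsilon v$.

This condition is also sufficient. Indeed, since $\phi+\phi^{-1}=sI$, the matrix $X=A\phi-\phi^\epsilon A$ satisfies $X\phi=\phi^{-\epsilon}X$. So if $X$ kills $(1,0)^T$, it also kills $(a,c)^T$, and then $X=0$.

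Solving for $v'$ gives
$$A=\begin{pmatrix}p&br/c\\ r&p+(d-a)r/c\end{pmatrix}\ \ (\epsilon=1),\qquad 
A=\begin{pmatrix}p&((d-a)p-br)/c\\ r&-p\end{pmatrix}\ \ (\epsilon=-1). \tag{4}$$
In both cases $\epsilon\det A=Q(p,r)$.

If $|s|>2$, then $\phi$ has infinite order, so $j=1$. The matrices (4) are integral exactly under the respective divisibility conditions of part 4. This proves part 4.

If $|s|\le1$, then $\phi^j=\phi$ means $j\equiv1 \bmod n$. The ring $\mathbb Z[\phi]$ is the ring of Gaussian or Eisenstein integers, a principal ideal domain. So $L$ is free of rank one over it, and has a $\mathbb Z$-basis $w,\phi w$. In this basis $\phi=\left(\begin{smallmatrix}0&-1\\1&s\end{smallmatrix}\right)$. The matrices (4) are then always integral, and $Q=p^2+spr+r^2$. Changing the sign of $r$ if necessary proves part 3. ∎

## 5. Proof of Theorem B

### The case $b=0$

Here $a=d=\pm1$. Replacing $u_2,y_2$ by their inverses if necessary, we may assume $a=d=1$. Then $y_1=y_2=:y$. Substituting $u_2=wu_1$ turns (1) into
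$$wy=yw,\qquad u_1wu_1^{-1}=w^{-1}y^c,\qquad u_1yu_1^{-1}=y^{-1}.$$
So $G$ is the group of the torus bundle with monodromy $\left(\begin{smallmatrix}-1&0\\ c&-1\end{smallmatrix}\right)$. Parts 1 and 2 of Theorem A now give part 1 of Theorem B.

From now on, $b\neq0$.

### Realizing the degrees

Constant maps have degree $0$. For odd $p,q$, consider the two assignments
$$(u_1,y_1,u_2,y_2)\longmapsto(u_1^p,\ y_1^p,\ u_2^p,\ y_2^p),$$
$$(u_1,y_1,u_2,y_2)\longmapsto(u_2^p,\ y_2^{-q},\ u_1^q,\ y_1^{-p}).$$
Both respect the relations $u_iy_iu_i^{-1}=y_i^{-1}$, because $p$ and $q$ are odd.

The first raises the other two relations of (1) to the $p$-th power, so it defines an endomorphism. It fixes $t$ modulo $L$, and by (3) it has degree $p^2$.

The second turns those two relations into
$$e_1^q=e_2^{ap}y_2^{-cq},\qquad y_1^{-p}=e_2^{bp}y_2^{-dq}.$$
By (1′), both hold when $ap=dq$. The resulting endomorphism inverts $t$ modulo $L$ and has determinant $-pq$ on $L$. By (3) it has degree $pq$.

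### There are no other degrees

Let $\deg f\ne0$. By (F3), $f$ is injective. Since $f(\Gamma)\subseteq\Gamma$, it follows that
$$\text{if $g\in G$ does not centralize $\Gamma$, then neither does $f(g)$.} \tag{5}$$
As $ad-bc=1$, the following three cases are exhaustive.

**Case 1 (Nil): exactly one of $a,c,d$ is zero.** We show that $\deg f$ is an odd square.

By (2), $\theta$ has trace $\pm2$ and is not diagonal, so Lemma 2 applies. According as $a$, $c$ or $d$ vanishes, (1) and (1′) give $e_2=y_1^{\pm1}$, $e_2=e_1^{\pm1}$ or $e_1=y_2^{\pm1}$. So for some $i$, the element $e=e_i=u_i^2$ is fixed or inverted by each of $u_1,u_2$. Hence $\langle e\rangle$ is normal in $G$, and $e\in Z$. By Lemma 2, $f(e)=e^m$ and $\deg f=m^2$, where $m\ne0$.

The element $g=f(u_i)$ satisfies $g^2=e^m$. It therefore cannot invert $e$, so it commutes with $e$. If $m$ were even, then $(ge^{-m/2})^2=1$. Since $G$ is torsion-free, $g$ would equal $e^{m/2}$, which centralizes $\Gamma$. This contradicts (5), because $u_i$ inverts $y_i^2\in\Gamma$. So $m$ is odd.

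**Case 2 (flat): $a=d=0$.** We show that $\deg f$ is odd.

Here $e_2=y_1^{\pm1}$, $e_1=y_2^{\pm1}$ and $\theta=-I$. In particular $L=\langle e_1,e_2\rangle\subseteq\Gamma$. Put $u_3=t$ and $e_3=t^2$. By Lemma 1, $\Gamma\cong\mathbb Z^3$ has basis $e_1,e_2,e_3$, and its nontrivial cosets are $\Gamma u_1,\Gamma u_2,\Gamma u_3$.

Each $u_i$ fixes $e_i$ and inverts $e_j$ for $j\neq i$. For $j=1,2$ this follows from the previous paragraph. For $j=3$, write $u_itu_i^{-1}=\ell t^{-1}$ with $\ell\in L$, and note that $(\ell t^{-1})^2=t^{-2}$ because $\theta=-I$. Consequently
$$(e_1^{m_1}e_2^{m_2}e_3^{m_3}u_i)^2=e_i^{2m_i+1}.$$

By (5), $f(u_i)\notin\Gamma$. So each $f(e_i)=f(u_i)^2$ is an odd power of a basis element. Each column of the nonsingular matrix $f|_\Gamma$ thus has a single nonzero entry, and that entry is odd. Hence $\deg f=\det(f|_\Gamma)$ is odd.

**Case 3 (Sol): $abcd\ne0$.** The integers $bc$ and $ad$ are consecutive and nonzero. So $|\operatorname{tr}\theta|=2|ad+bc|>2$, and $\theta$ has real eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$. Elements of $Lt^k$ act on $L$ by $\theta^k$, and elements outside $L\rtimes\langle t\rangle$ act with determinant $-1$. So only the elements of $L$ act trivially on $L$.

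The subgroup $C=[\Gamma,\Gamma]=(\theta^2-I)L_0$ has rank two. Since $f$ is injective, $f(C)\subseteq C$ also has rank two, and so has finite index in $L$. The elements of $f(L)$ centralize $f(C)$, hence act trivially on $L$. Therefore $f(L)\subseteq L$.

For each $g\in G$, the nonsingular matrix $f|_L$ conjugates the action of $g$ on $L\otimes\mathbb Q$ to that of $f(g)$. Comparing eigenvalues shows that $f(t)\in Lt^{\pm1}$. Comparing determinants shows that $f(u_1)$ is a reflection in the dihedral group $G/L$.

Every reflection in $G/L$ is conjugate to $u_1$ or $u_2$. After composing $f$ with an inner automorphism, we may thus assume $f(u_1)\in Lu_i$. Let $j$ be the other index. Modulo $L$, the element $f(t)$ is $u_iu_j$ or $u_ju_i$, and conjugation by $u_i$ exchanges these two. So we may also assume $f(t)\in Lu_iu_j$. Then
$$f(u_1)\in Lu_i,\qquad f(u_2)\in Lu_j .$$

For $h=1,2$ we have $(e_h^my_h^nu_h)^2=e_h^{2m+1}$. Also, the only elements of $L$ inverted by $u_i$ are the powers of $y_i$. Hence
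$$f(e_1)=e_i^{\,p},\qquad f(e_2)=e_j^{\,q},\qquad f(y_1)=y_i^{\,r}$$
with $p,q$ odd and $r\in\mathbb Z$. In particular $\det(f|_L)=pr$. Applying $f$ to the relation $e_2=e_1^ay_1^c$ gives
$$e_j^{\,q}=e_i^{\,ap}\,y_i^{\,cr}.$$

- If $i=1$, the left side is $e_1^{aq}y_1^{cq}$ by (1). So $p=q=r$. Since $f(t)\in Lt$, formula (3) gives $\deg f=pr=p^2$.
- If $i=2$, the left side is $e_2^{dq}y_2^{-cq}$ by (1′). So $ap=dq$ and $r=-q$. Since $f(t)\in Lt^{-1}$, formula (3) gives $\deg f=-pr=pq$.

In all three cases $\deg f$ belongs to the set in Theorem B(2). ∎
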